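\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem*{thmMain}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{fact}[theorem]{Fact}

\newcommand{\mfb}{\mathfrak b}
\newcommand{\mfp}{\mathfrak p}
\newcommand{\mfs}{\mathfrak s}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\TT}{\mathbb T}
\newcommand{\CM}{\mathcal M}
\newcommand{\hook}{{\upharpoonright}}
\newcommand{\id}{\mathrm{Id}}
\newcommand{\MA}{\mathsf{MA}}
\newcommand{\WM}{\mathsf{WM}}
\newcommand{\ZFC}{\mathsf{ZFC}}
\newcommand{\GCH}{\mathsf{GCH}}
\DeclareMathOperator{\dom}{dom}
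\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\Sk}{Sk}

\title{Eventual Capture and Near Supercompactness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that if $\kappa$ is measurable and both the pseudo-intersection number $\mfp_\kappa$ and the localization number $\mfb_{2^\id}(\in^*)$ exceed $\lambda=\lambda^{<\kappa}$, then $\kappa$ is nearly $\lambda$-supercompact. A cardinal is supercompact exactly when forcing with a closure point can make these two invariants arbitrarily large while leaving it measurable. The method also gives an exact equiconsistency: a generalized Martin's axiom at a weakly measurable cardinal has the strength of a nearly $\kappa^+$-supercompact cardinal, and similarly at higher degrees. No inner model theory is used.
\end{abstract}

\maketitle

\section{Introduction}

The usual way to increase the cardinal characteristics of a large cardinal $\kappa$ is to begin with a supercompact cardinal, prepare it as in Laver \cite{Laver}, and iterate. Much work has gone into deciding how much of this hypothesis is needed. Zapletal \cite{Zapletal} and Ben-Neria and Gitik \cite{BNG} showed that $\mfs_\kappa>\kappa^+$ has the strength of $o(\kappa)=\kappa^{++}$. Benhamou and Goldberg \cite{BG} obtained a lower bound involving $\mu$-measurable cardinals for a measurable cardinal with a large tower number. These lower bounds come from core models and lie far below supercompactness.

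Benhamou and Switzer \cite{BS} raised the same problem for the localization numbers $\mfb_h(\in^*)$ of \cite{BBFM}, which play the role of the additivity of the null ideal. They proved that $\mfb_\id(\in^*)=\kappa^+$ at a measurable $\kappa$, and used a supercompact cardinal to obtain a measurable $\kappa$ with $\mfb_{\id^+}(\in^*)>\kappa^+$. They conjectured that $o(\kappa)=\kappa^{++}$ suffices. They also separated the localization numbers from $\mfp_\kappa$ in both directions.

In this paper we show that when localization and pseudo-intersections are available together, supercompactness can be recovered from them. The relevant notion is Schanker's near $\lambda$-supercompactness \cite{Sch13}, which asks for $\lambda$-supercompactness embeddings of models of size $\lambda$ (Definition~\ref{def:near}). Its degrees interleave with the usual ones: a $\lambda$-supercompact cardinal is nearly $\lambda$-supercompact, and a nearly $2^{\theta^{<\kappa}}$-supercompact cardinal is $\theta$-supercompact. Our first main result is an implication in $\ZFC$. Here $2^\id$ is the function $\alpha\mapsto 2^{|\alpha|}$.

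\begin{thmMain}
Suppose that $\kappa$ is measurable and
$$\kappa\leq\lambda=\lambda^{<\kappa}<\min\{\mfp_\kappa,\mfb_{2^\id}(\in^*)\}.$$
Then $\kappa$ is nearly $\lambda$-supercompact.
\end{thmMain}

This is close to optimal. A measurable $\kappa$ with $\mfp_\kappa,\mfb_{\id^+}(\in^*)>\kappa^+$ is nearly $\kappa^+$-supercompact by the theorem, and we obtain one from $\GCH$ and a $\kappa^+$-supercompact cardinal (Corollary~\ref{cor:window}). When $\lambda$ varies we get a characterization.

\begin{thmMain}
A cardinal $\kappa$ is supercompact if and only if for every $\lambda$ there is a forcing with a closure point below $\kappa$ after which $\kappa$ is measurable and $\mfp_\kappa,\mfb_{2^\id}(\in^*)>\lambda$.
\end{thmMain}

The closest earlier results are due to Apter and Hamkins \cite{AH} and to Viale and Wei\ss{} \cite{VW}. They show that the standard ways of forcing an indestructible weakly compact cardinal, and of forcing $\mathsf{PFA}$, require a supercompact cardinal in the ground model. Like the last theorem, these results restrict the forcing and so are not equiconsistencies. Our third main result has no such restriction. Let $\MA_\lambda(\kappa)$ be Martin's axiom for $\lambda$ dense sets and the posets that are $\kappa$-directed closed, $\kappa$-linked and countably parallel closed (Definition~\ref{def:MA}).

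\begin{thmMain}
The following are equiconsistent over $\ZFC$.
\begin{enumerate}
\item Some $\kappa$ is nearly $\kappa^+$-supercompact.
\item There is a weakly measurable $\kappa$ such that $\MA_{\kappa^+}(\kappa)$ holds.
\item There is an inaccessible $\kappa$ such that $\mfs_\kappa>\kappa^+$ and $\MA_{\kappa^+}(\kappa)$ holds.
\end{enumerate}
The correspondence between (1) and (3) holds, with $\lambda$ in place of $\kappa^+$, for every $\lambda=\lambda^{<\kappa}$ between $\kappa$ and the next weakly inaccessible cardinal.
\end{thmMain}

Each ingredient of (2) and (3) is weak by itself. The axiom can be forced at any inaccessible cardinal, a weakly measurable cardinal is equiconsistent with a measurable one \cite{Sch11}, and $\mfs_\kappa>\kappa^+$ was discussed above. Neeman and Steel \cite{NS} obtained equiconsistencies in the nearby region of subcompact cardinals, using fine structure and an iteration hypothesis. We need neither. On the other hand, we do not determine the strength of $\mfb_{\id^+}(\in^*)>\kappa^+$ at a measurable when nothing is assumed about $\mfp_\kappa$, which is the question as posed in \cite{BS}.

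The idea is as follows. A single pseudo-intersection approximates a structure of size $\lambda$ by a $\kappa$-sequence of small, highly closed structures. An ultrapower on $\kappa$ turns this sequence into an elementary embedding whose target is closed from the point of view of the ultrapower. Localization is then used to put the embedding into the ultrapower, and hence into its own target.

Section~\ref{sec:prelim} fixes notation. In \S\ref{sec:ZFC} we prove the first theorem and transfer its conclusion to ground models. In \S\ref{sec:MA} we use Martin's axiom to replace measurability by weak measurability. The forcing directions of all the results are in \S\ref{sec:forcing}. For standard facts about Easton iterations and lifting embeddings we refer to \cite{Cummings}.

\section{Preliminaries}\label{sec:prelim}

From now on $\kappa$ is strongly inaccessible and $\lambda\geq\kappa$ is a cardinal. ``For almost all $\alpha$'' means for all sufficiently large $\alpha<\kappa$. A set is \emph{$\nu$-closed} if it contains all sequences of its elements of length at most $\nu$. We put $2^\id(\alpha)=2^{|\alpha|}$ and $\id^+(\alpha)=|\alpha|^+$, reading $\omega$ for $\alpha$ when $\alpha$ is finite.

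\begin{definition}
An \emph{$h$-slalom} is a function $\varphi:\kappa\to P(\kappa)$ with $|\varphi(\alpha)|\leq h(\alpha)$ for all $\alpha$. For $f:\kappa\to\kappa$ write $f\in^*\varphi$ if $f(\alpha)\in\varphi(\alpha)$ for almost all $\alpha$, and $f\in^{cl}\varphi$ if this holds on a club. The cardinal $\mfb_h(\in^*)$ is the least size of a family $\mathcal F$ of functions such that no $h$-slalom $\varphi$ satisfies $f\in^*\varphi$ for all $f\in\mathcal F$. The cardinal $\mfb_h(\in^{cl})$ is defined in the same way.
\end{definition}

Clearly $\mfb_{\id^+}(\in^*)\leq\mfb_{2^\id}(\in^*)\leq\mfb_{2^\id}(\in^{cl})$. Since $|V_\kappa|=\kappa$, we may apply these notions to functions into $V_\kappa$.

\begin{definition}
A family of subsets of $\kappa$ has the \emph{strong intersection property} (SIP) if any fewer than $\kappa$ of its members have an intersection of size $\kappa$. A \emph{pseudo-intersection} of the family is a set $Y\in[\kappa]^\kappa$ with $|Y\setminus X|<\kappa$ for every member $X$. The least size of a family with the SIP and no pseudo-intersection is $\mfp_\kappa$. The least size of a family such that every $Y\in[\kappa]^\kappa$ is split into two sets of size $\kappa$ by some member is $\mfs_\kappa$.
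\end{definition}

We have $\mfp_\kappa\leq2^\kappa$; see \cite{FMSS}. Let $\WM_\lambda$ be the statement that any $\lambda$ subsets of $\kappa$ are measured by some $\kappa$-complete filter containing the cobounded sets. The cardinal $\kappa$ is \emph{weakly measurable} if $\WM_{\kappa^+}$ holds \cite{Sch11}. The following is well known.

\begin{fact}\label{fact:WM}
\begin{enumerate}
\item If $\mfs_\kappa>\lambda$ then $\WM_\lambda$ holds. The converse is true when $\mfp_\kappa>\lambda$.
\item Assume $\WM_\lambda$. Any $\lambda$ elements of $H_{\kappa^+}$ belong to a transitive $\CM\prec H_{\kappa^+}$ for which there is an elementary $j:\CM\to M$ with $M$ transitive and critical point $\kappa$.
\end{enumerate}
\end{fact}

\begin{proof}
If $Y$ is split by none of the given sets, then $\{X\mid |Y\setminus X|<\kappa\}$ measures them. Conversely, choose from each set and its complement the one in the filter. A pseudo-intersection of the chosen sets is split by none of them. For (2), take $\CM$ of size $\lambda$ with $\kappa+1\subseteq\CM$, and form its ultrapower by a filter measuring $P(\kappa)\cap\CM$. It is well-founded because the filter is countably complete.
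\end{proof}

\begin{definition}[Schanker \cite{Sch13}; see also \cite{CGHS}]\label{def:near}
The cardinal $\kappa$ is \emph{nearly $\lambda$-supercompact} if for every $E\subseteq\lambda$ there are a transitive $N\models\ZFC^-$, closed under ${<}\kappa$-sequences and with $E,\kappa,\lambda\in N$, a transitive $N'$, and an elementary $i:N\to N'$ with critical point $\kappa$, such that $i(\kappa)>\lambda$ and $i''\lambda\in N'$.
\end{definition}

We will work with a version that involves no cardinal arithmetic.

\begin{definition}
A \emph{$\lambda$-hull} is a structure $A\prec H_\chi$, for some regular $\chi>\lambda$, with $|A|=\lambda$ and $V_\kappa\cup(\lambda+1)\subseteq A$. A \emph{$\lambda$-embedding} of $A$ is an elementary $i:A\to B$ such that $B$ is transitive, $i$ is the identity on $V_\kappa$, $i(\kappa)>\lambda$ and $i''\lambda\in B$.
\end{definition}

\begin{lemma}\label{lem:near}
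If $\lambda^{<\kappa}=\lambda$ and every $\lambda$-hull has a $\lambda$-embedding, then $\kappa$ is nearly $\lambda$-supercompact.
\end{lemma}

\begin{proof}
Given $E\subseteq\lambda$, take $N\prec H_{\lambda^+}$ of size $\lambda$, closed under ${<}\kappa$-sequences, with $(\lambda+1)\cup\{E\}\subseteq N$. Then $N$ is transitive. Let $i:A\to B$ be a $\lambda$-embedding of a $\lambda$-hull $A\supseteq N\cup\{N\}$. The map $i\hook N:N\to i(N)$ is elementary, and $i(N)$ is transitive. In $B$, the set $i(N)$ contains all of its subsets of size less than $i(\kappa)$. So $i''\lambda\in i(N)$.
\end{proof}

\section{Localization and supercompactness}\label{sec:ZFC}

\subsection{Small pictures of a large structure}
Let $A\prec H_\chi$ be a $\lambda$-hull, where $\lambda\leq2^\kappa$. Fix distinct labels $x_a\in{}^\kappa2$ for $a\in A$.

\begin{definition}
A \emph{picture of level $\beta$} is a triple $d=(\beta,B,\rho)\in V_\kappa$, where $B$ is transitive and $\rho:{}^\beta2\to B$. We write $B^d=B$ and, for $a\in A$, $a^d=\rho(x_a\hook\beta)$.
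\end{definition}

There are only $\kappa$ many pictures, but each one interprets all the elements of $A$. They arise as follows. Suppose $X\prec H_\chi$ has size less than $\kappa$, $F\subseteq X\cap A$, and the sequences $x_a\hook\beta$ for $a\in F$ are distinct. If $\pi:X\to B$ is the transitive collapse, then there is a picture $d$ of level $\beta$ with $B^d=B$ and $a^d=\pi(a)$ for all $a\in F$. The use of labels goes back to the density theorem for products \cite{EK}. Hayut \cite{Hayut} coded infinitary theories by filters on $\kappa$ in a similar spirit.

\begin{lemma}\label{lem:approx}
Suppose $\mfp_\kappa>\lambda$ and $A\prec H_\chi$ is a $\lambda$-hull. There are a sequence $\vec B=\langle B_\alpha\mid\alpha<\kappa\rangle$ of transitive sets in $V_\kappa$, and functions $f_a\in\prod_{\alpha<\kappa}B_\alpha$ for $a\in A$, such that:
\begin{enumerate}
\item If $A\models\psi(a_1,\dots,a_n)$, then $B_\alpha\models\psi(f_{a_1}(\alpha),\dots,f_{a_n}(\alpha))$ for almost all $\alpha$.
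\item If $a\in V_\kappa$, then $f_a(\alpha)=a$ for almost all $\alpha$.
\item For every $\alpha$, the set $B_\alpha$ is $2^{|\alpha|}$-closed and $f_\kappa(\alpha)$ is an ordinal greater than $2^{|\alpha|}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Labels exist because $\lambda<\mfp_\kappa\leq2^\kappa$. Consider the following $\lambda$ many sets of pictures:
\begin{itemize}
\item $\{d\mid B^d\models\psi(a_1^d,\dots,a_n^d)\}$, whenever $A\models\psi(a_1,\dots,a_n)$;
\item $\{d\mid a^d=a\}$, for $a\in V_\kappa$;
\item $E_\nu=\{d\mid B^d\text{ is $\nu$-closed and $\kappa^d$ is an ordinal above }\nu\}$, for cardinals $\nu<\kappa$.
\end{itemize}
Take fewer than $\kappa$ of these sets. Let $F\subseteq A$ consist of $\kappa$ and the parameters they mention, and let $\nu<\kappa$ be an infinite cardinal above the rank of every member of $F\cap V_\kappa$. As $\kappa$ is inaccessible, there is a $\nu$-closed $X\prec H_\chi$ of size less than $\kappa$ with $F\cup V_{\nu+1}\subseteq X$. Choose $\beta<\kappa$ separating the labels of $F$. The resulting picture belongs to all the given sets and to $E_\nu$. Since $\nu$ can be arbitrarily large, our family has the SIP.

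Let $D$ be a pseudo-intersection. Choose distinct $d_\alpha\in D\cap E_{2^{|\alpha|}}$ for $\alpha<\kappa$. Each set in the family contains $d_\alpha$ for almost all $\alpha$. So $B_\alpha=B^{d_\alpha}$ and $f_a(\alpha)=a^{d_\alpha}$ are as required.
\end{proof}

\begin{lemma}\label{lem:embed}
Let $A$, $\vec B$ and the $f_a$ be as in Lemma~\ref{lem:approx}. Let $j:\CM\to M$ be an elementary embedding between transitive models of $\ZFC^-$, possibly proper classes, with critical point $\kappa$. Suppose that $V_\kappa$, $\vec B$ and every $f_a$ belong to $\CM$, and that
$$\lambda\leq(2^\kappa)^M\quad\text{and}\quad\langle j(f_\xi)(\kappa)\mid\xi<\lambda\rangle\in M.$$
Then $i(a)=j(f_a)(\kappa)$ defines a $\lambda$-embedding of $A$ into $B=j(\vec B)_\kappa$.
\end{lemma}

\begin{proof}
If a statement holds in $\CM$ for all $\alpha\in[\gamma,\kappa)$, where $\gamma<\kappa$, then its image under $j$ holds at $\kappa$. So $i$ is elementary by (1), and it is the identity on $V_\kappa$ by (2). By (3), $i(\kappa)>(2^\kappa)^M\geq\lambda$, and $M$ thinks that $B$ is $2^\kappa$-closed. Since $i\hook\lambda\in M$, it follows that $i\hook\lambda\in B$, and therefore $i''\lambda\in B$.
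\end{proof}

\subsection{Closure of normal ultrapowers}
Benhamou and Switzer observed in \cite[\S6]{BS} that a large localization number gives ultrapowers a covering property. Combined with a form of almost disjoint coding \cite{MS}, covering becomes closure.

\begin{lemma}\label{lem:closure}
Suppose $\mfp_\kappa>\lambda$ and $\mfb_{2^\id}(\in^{cl})>\lambda$. Let $j:V\to M$ be the ultrapower by a normal measure on $\kappa$. Then $\lambda\leq(2^\kappa)^M$, and every $\lambda$-sequence of elements of $j(V_\kappa)$ belongs to $M$.
\end{lemma}

\begin{proof}
Since $P(\kappa)\subseteq M$, we have $\lambda<2^\kappa\leq(2^\kappa)^M$. Fix an injective sequence $\langle y_\xi\mid\xi<\lambda\rangle\in M$ of elements of ${}^\kappa2$.

We first show that every sequence $\langle r_\xi\mid\xi<\lambda\rangle$ of subsets of $\kappa$ is in $M$. Let $D$ be the set of pairs $(\beta,t)$ with $\beta<\kappa$ and $t:{}^\beta2\to P(\beta)$, and put
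$$D_\xi=\{(\beta,t)\in D\mid t(y_\xi\hook\beta)=r_\xi\cap\beta\}.$$
Fewer than $\kappa$ of the $y_\xi$ are separated at every sufficiently large $\beta$, so the sets $D_\xi$ have the SIP. Let $c\subseteq D$ be a pseudo-intersection. As $c\subseteq V_\kappa$, we have $c\in M$. For each $\gamma<\kappa$, fewer than $\kappa$ pairs in $D$ have $\beta\leq\gamma$. Hence $\gamma\in r_\xi$ if and only if $\gamma\in t(y_\xi\hook\beta)$ for all but fewer than $\kappa$ pairs $(\beta,t)\in c$. This defines $\langle r_\xi\mid\xi<\lambda\rangle$ in $M$.

Now let $a_\xi=j(g_\xi)(\kappa)$ for $\xi<\lambda$, where $g_\xi:\kappa\to V_\kappa$. Take a $2^\id$-slalom $\varphi$ with $g_\xi\in^{cl}\varphi$ for all $\xi$. The set $Y=j(\varphi)(\kappa)$ contains every $a_\xi$, and $M$ contains a surjection $e:P(\kappa)\to Y$. Choose $r_\xi$ with $e(r_\xi)=a_\xi$. The sequence of the $r_\xi$ is in $M$, and so is its image under $e$.
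\end{proof}

\begin{theorem}\label{thm:measurable}
Suppose $\kappa$ is measurable, $\mfp_\kappa>\lambda$ and $\mfb_{2^\id}(\in^{cl})>\lambda$. Then every $\lambda$-hull has a $\lambda$-embedding. If also $\lambda^{<\kappa}=\lambda$, then $\kappa$ is nearly $\lambda$-supercompact.
\end{theorem}

\begin{proof}
Given a $\lambda$-hull, apply Lemma~\ref{lem:approx}. By Lemma~\ref{lem:closure}, any normal ultrapower satisfies the hypotheses of Lemma~\ref{lem:embed}. The last assertion follows from Lemma~\ref{lem:near}.
\end{proof}

\begin{question}
Is a measurable $\kappa$ with $\mfp_\kappa>\kappa^+$ always nearly $\kappa^+$-supercompact?
\end{question}

\subsection{Supercompactness in the ground model}
Let $V\subseteq W$ be transitive models of $\ZFC$ with the same ordinals, and let $\delta$ be regular in $W$. The pair has the \emph{$\delta$-cover property} if every subset of $V$ in $W$ of size less than $\delta$ is contained in a set in $V$ of size less than $\delta$. It has the \emph{$\delta$-approximation property} if a set $X\in W$ with $X\subseteq V$ belongs to $V$ whenever $X\cap z\in V$ for all $z\in V$ of size less than $\delta$.

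A forcing has a \emph{closure point} at $\gamma$ if it factors as a nontrivial forcing of size at most $\gamma$ followed by a ${\leq}\gamma$-strategically closed forcing. Hamkins \cite{Hamkins03} proved that the resulting extensions have the $\gamma^+$-cover and $\gamma^+$-approximation properties. The next proof follows the method of \cite{AH,Hamkins03}.

\begin{theorem}\label{thm:ground}
Suppose $V\subseteq W$ has the $\delta$-cover and $\delta$-approximation properties, and $\delta<\kappa\leq\theta$. Suppose that in $W$ the cardinal $\kappa$ is measurable, and both $\mfp_\kappa$ and $\mfb_{2^\id}(\in^{cl})$ exceed the ordinal $(2^{\theta^{<\kappa}})^V$. Then $\kappa$ is $\theta$-supercompact in $V$.
\end{theorem}

\begin{proof}
Work in $W$. Let $Z=(P_\kappa\theta)^V$, and let $\lambda$ be the cardinality of $(2^{\theta^{<\kappa}})^V$. Take a $\lambda$-hull $A\prec H_\chi$, with $\chi$ large, that includes $\theta+1$, $Z$, $P(Z)^V$ and $({}^Z\theta)^V$. By Theorem~\ref{thm:measurable} it has a $\lambda$-embedding $i:A\to B$. Since $A$ contains a surjection from $\lambda$ onto $\theta$, the set $\sigma=i''\theta$ belongs to $B$ and has size less than $i(\kappa)$ there.

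We claim that $\sigma\in i(Z)$. By the approximation property, a set $s\subseteq\theta$ of size less than $\kappa$ is in $Z$ provided that $s\cap z\in Z$ for all $z\in Z$ of order type less than $\delta$. The same holds in $B$ for $i(\theta)$, $i(\kappa)$ and $i(Z)$. So let $z\in i(Z)$ have order type less than $\delta$. By the cover property, $\{\xi<\theta\mid i(\xi)\in z\}$ is contained in some $c\in Z$. Then $i(c)=i''c$, and hence $\sigma\cap z=i(c)\cap z\in i(Z)$. This proves the claim.

Let $\mathcal U=\{X\in P(Z)^V\mid\sigma\in i(X)\}$. This is a fine ultrafilter on $P(Z)^V$. If $g\in V$ is a choice function on $Z$, or a map from $Z$ to an ordinal below $\kappa$, then $i(g)(\sigma)=i(\xi)$ for some $\xi<\theta$. So $g$ is constant on a set in $\mathcal U$. Thus $\mathcal U$ is normal and $\kappa$-complete over $V$.

Finally, let $\mathcal A\in V$ be a family of fewer than $\delta$ subsets of $Z$. The map $z\mapsto\{X\in\mathcal A\mid z\in X\}$ is in $V$ and takes fewer than $\kappa$ values, so it is constant on a set in $\mathcal U$. The constant value is $\mathcal U\cap\mathcal A$, which is therefore in $V$. By the approximation property, $\mathcal U\in V$.
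\end{proof}

\section{Martin's axiom and exact capture}\label{sec:MA}

In Lemma~\ref{lem:closure} the code $c$ was chosen after the ultrapower, so it mattered that the ultrapower contained all subsets of $\kappa$. Weak measurability does not provide this. In this section we use Martin's axiom to choose a code in advance.

\subsection{The axiom}
The third condition below is taken from \cite{CDMMS}. We allow posets to be preorders.

\begin{definition}\label{def:MA}
A poset is \emph{$\kappa$-good} if it is:
\begin{enumerate}
\item \emph{$\kappa$-directed closed}: every directed set of size less than $\kappa$ has a lower bound;
\item \emph{$\kappa$-linked}: it is a union of $\kappa$ sets of pairwise compatible conditions;
\item \emph{countably parallel closed}: if $\langle p_n\mid n<\omega\rangle$ and $\langle q_n\mid n<\omega\rangle$ are decreasing, and $p_n$ is compatible with $q_n$ for each $n$, then the two sequences have a common lower bound.
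\end{enumerate}
The axiom $\MA_\lambda(\kappa)$ says that any $\lambda$ dense subsets of a $\kappa$-good poset are met by a filter.
\end{definition}

We apply the axiom to three posets. In each of them a condition is a pair $(s,F)$, consisting of a \emph{stem} $s\in V_\kappa$, which is a function on a set of ordinals, and a \emph{promise} $F$. We have $(s',F')\leq(s,F)$ if $s'$ end-extends $s$, $F'\supseteq F$, and $s'$ \emph{obeys} $F$ at each point of $\dom(s')\setminus\dom(s)$. The meaning of ``obeys'' will vary. In all cases, if a set of conditions is pairwise compatible, then the union of their stems obeys the promise of each condition beyond that condition's stem. This applies to directed sets, and also to the sequences in (3).

\begin{proposition}\label{prop:MA}
$\MA_\lambda(\kappa)$ implies $\mfp_\kappa>\lambda$ and $\mfb_{2^\id}(\in^*)>\lambda$. Also, $\MA_{\kappa^+}(\kappa)$ implies $\mfb_{\id^+}(\in^*)>\kappa^+$.
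\end{proposition}

\begin{proof}
Let $\mathcal F$ be a family of at most $\lambda$ sets with the SIP. We use Mathias forcing: $s\in{}^{<\kappa}2$, $F\in[\mathcal F]^{<\kappa}$, and $s$ obeys $F$ at $\alpha$ if $s(\alpha)=1$ implies $\alpha\in\bigcap F$. Any fewer than $\kappa$ pairwise compatible conditions have their coordinatewise union as a lower bound, and conditions with the same stem are compatible. So the poset is $\kappa$-good. It is dense to put a given set into $F$, and by the SIP it is dense for $s$ to take the value $1$ above a given ordinal. A filter meeting these dense sets gives a pseudo-intersection.

Next let $h=2^\id$, or let $h=\id^+$ and $\lambda=\kappa^+$. There is a map $\Delta:[\lambda]^2\to\kappa$ such that
$$\Delta''[F]^2\subseteq\beta\quad\text{implies}\quad|F|\leq h(\beta).$$
In the first case, $\lambda<\mfp_\kappa\leq2^\kappa$, so we can fix distinct $y_\xi\in{}^\kappa2$ and let $\Delta(\{\eta,\xi\})$ be the first place where $y_\eta$ and $y_\xi$ differ. In the second case, fix injections $e_\xi:\xi\to\kappa$ and let $\Delta(\{\eta,\xi\})=e_\xi(\eta)$ for $\eta<\xi$. Then each member of $F$ has at most $|\beta|$ predecessors in $F$.

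Given $g_\xi:\kappa\to\kappa$ for $\xi<\lambda$, consider the following version of localization forcing. A condition is a pair $(s,F)$ where $s$ is a function on some $\beta<\kappa$ with $s(\alpha)\in[\kappa]^{\leq h(\alpha)}$, and $F\subseteq\lambda$ satisfies $\Delta''[F]^2\subseteq\beta$. A stem $s$ obeys $F$ at $\alpha$ if $g_\xi(\alpha)\in s(\alpha)$ for all $\xi\in F$.

The requirement on $F$ concerns pairs, so the union of a directed set of fewer than $\kappa$ conditions is a condition. Moreover, suppose $s$ is any stem of length $\beta$ and $F$ is any subset of $\lambda$ of size at most $h(\beta)$. If we prolong $s$ far enough by the values $\{g_\xi(\alpha)\mid\xi\in F\}$, we obtain a condition with promise $F$. It follows that conditions with the same stem are compatible, and that the poset is countably parallel closed. It also follows that it is dense to lengthen the stem, and to add a given $\xi$ to the promise. A filter meeting these dense sets gives an $h$-slalom $\varphi$ with $g_\xi\in^*\varphi$ for all $\xi$.
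\end{proof}

\subsection{Exact capture on a club}

\begin{lemma}\label{lem:exact}
Assume $\MA_\lambda(\kappa)$, and that no cardinal in $(\kappa,\lambda]$ is weakly inaccessible. Let $f_\xi:\kappa\to V_\kappa$ for $\xi<\lambda$. There is a set $\mathcal P\subseteq H_{\kappa^+}$ of size $\lambda$, containing every $f_\xi$, with the following property. If $\mathcal P\subseteq\CM\prec H_{\kappa^+}$ and $j:\CM\to M$ is an elementary embedding of transitive models with critical point $\kappa$, then
$$\lambda\leq(2^\kappa)^M\quad\text{and}\quad\langle j(f_\xi)(\kappa)\mid\xi<\lambda\rangle\in M.$$
\end{lemma}

\begin{proof}
Fix a $\lambda$-hull $A\prec H_\chi$, labels $x_a$ for $a\in A$, and Skolem functions for $H_\chi$. For finite $t\subseteq A$, let $C_t$ be the club of those $\alpha<\kappa$ such that $\Sk(t\cup\alpha)\cap\kappa=\alpha$ and the sequences $x_a\hook\alpha$ for $a\in t$ are distinct. For $F\in[A]^{<\kappa}$ let $C_F$ be the club $\bigcap\{C_t\mid t\in[F]^{<\omega}\}$.

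Say that a pair $(d,v)\in V_\kappa$ is \emph{$F$-correct at $\alpha$} if $d$ is a picture of level $\alpha$, $v$ is a function, and:
\begin{enumerate}
\item[(a)] $A\models\psi(a_1,\dots,a_n)$ implies $B^d\models\psi(a_1^d,\dots,a_n^d)$, for $a_1,\dots,a_n\in F$;
\item[(b)] $\xi^d=\min\{\xi,\alpha\}$ for $\xi\in F\cap(\kappa+1)$;
\item[(c)] $v(\xi^d)=f_\xi(\alpha)$ for $\xi\in F\cap\lambda$.
\end{enumerate}
If $\alpha\in C_F$, such a pair exists: obtain $d$ by collapsing $\Sk(F\cup\alpha)$, whose intersection with $\kappa$ is $\alpha$, and use (c) to define $v$.

A condition is a pair $(s,F)$, where $s$ is a function from a closed bounded subset of $\kappa$ into $V_\kappa$ and $F\in[A]^{<\kappa}$. A stem $s$ obeys $F$ at $\alpha$ if $\alpha\in C_F$ and, in case $\cf(\alpha)>\omega$, the value $s(\alpha)$ is $F$-correct at $\alpha$.

We check that this poset is $\kappa$-good. Conditions with the same stem are compatible. Let $R$ be a pairwise compatible set of fewer than $\kappa$ conditions, and let $s$ and $F$ be the unions of their stems and their promises. If $\dom(s)$ is empty or has a maximum, then $(s,F)$ is a lower bound. Otherwise let $\beta=\sup\dom(s)$. For each $(s_0,F_0)\in R$, the set $\dom(s)\setminus\dom(s_0)$ is cofinal in $\beta$ and contained in $C_{F_0}$. So $\beta\in C_{F_0}$. It remains to choose a value at $\beta$.
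\begin{itemize}
\item If $R$ consists of two $\omega$-sequences, then $\cf(\beta)=\omega$, and any value will do.
\item If $R$ is directed, then every finite subset of $F$ is contained in a single promise from $R$. Hence $\beta\in C_F$, and we can choose an $F$-correct value.
\end{itemize}

It is dense to add a given $a\in A$ to the promise, and to extend the stem past a given ordinal. So $\MA_\lambda(\kappa)$ gives a function $S$, defined on a club $C\subseteq\kappa$, such that for each finite $t\subseteq A$ the value $S(\alpha)$ is $t$-correct at $\alpha$ for almost all $\alpha\in C$ of uncountable cofinality. Let $\mathcal P$ consist of $V_\kappa$, $S$, the labels $x_a$ and the functions $f_\xi$.

Let $j:\CM\to M$ be as in the statement. Each $x_a=j(x_a)\hook\kappa$ is in $M$, so $\lambda\leq(2^\kappa)^M$. Also $\kappa\in j(C)$, and $\kappa$ has uncountable cofinality in $M$. Write $j(S)(\kappa)=((\kappa,B,\rho),v)$ and put $k(a)=\rho(x_a)$. By (a), $k:A\to B$ is elementary. By (b), it is the identity on $\kappa+1$. By (c),
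$$v(k(\xi))=j(f_\xi)(\kappa)\quad\text{for all }\xi<\lambda.$$

We claim that $k$ is the identity on $\lambda$. Otherwise let $\delta\in(\kappa,\lambda)$ be the least ordinal moved. If $\delta$ were not regular, $A$ would contain a cofinal map $g$ from a smaller ordinal into $\delta$. Then $k(g)=g$, and so $k(\delta)=\delta$. Hence $\delta$ is regular, and by our hypothesis $\delta=\nu^+$ for some $\nu$. But then $k(\delta)=(\nu^+)^B\leq\delta$, a contradiction.

Since $\lambda\leq k(\lambda)\in B$, we have $\lambda\in M$. The required sequence is $v\hook\lambda$.
\end{proof}

\begin{theorem}\label{thm:MAlower}
Suppose $\lambda^{<\kappa}=\lambda$ and no cardinal in $(\kappa,\lambda]$ is weakly inaccessible. If $\MA_\lambda(\kappa)$ and $\WM_\lambda$ hold, then $\kappa$ is nearly $\lambda$-supercompact.
\end{theorem}

\begin{proof}
Let $A$ be a $\lambda$-hull. By Proposition~\ref{prop:MA} we have $\mfp_\kappa>\lambda$, so Lemma~\ref{lem:approx} gives $\vec B$ and functions $f_a$. Apply Lemma~\ref{lem:exact} to $\langle f_\xi\mid\xi<\lambda\rangle$ to obtain $\mathcal P$. By Fact~\ref{fact:WM} there is an embedding $j:\CM\to M$ such that $\CM$ contains $V_\kappa$, $\vec B$, every $f_a$ and every member of $\mathcal P$. By Lemma~\ref{lem:embed}, $A$ has a $\lambda$-embedding. Now apply Lemma~\ref{lem:near}.
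\end{proof}

\section{Consistency results and large cardinal preservation}\label{sec:forcing}

\subsection{The iteration}
We force the axiom in such a way that each new subset of $\lambda$ is added by a small part of the iteration. The chain condition argument is the standard one for such iterations; compare \cite{CDMMS}.

\begin{lemma}\label{lem:iteration}
Suppose $\lambda^{<\kappa}=\lambda$, and $\mu$ is regular with $\mu^\lambda=\mu$. There is a $\kappa$-directed closed, $\kappa^+$-c.c.\ poset $\QQ$ of size $\mu$ that forces $\MA_\lambda(\kappa)$. Moreover, every subset of $\lambda$ in the extension is added by a $\kappa$-directed closed complete suborder of $\QQ$ of size at most $\lambda$.
\end{lemma}

\begin{proof}
For $p\subseteq\mu\times\lambda$ write $p(\eta)=\{s\mid(\eta,s)\in p\}$ and $p\hook u=p\cap(u\times\lambda)$. We recursively define posets $\QQ_\zeta$ for $\zeta\leq\mu$, and nice $\QQ_\eta$-names $\dot\leq_\eta$ for $\kappa$-good preorders on $\lambda$, for $\eta<\mu$. The choice of the names is specified below.

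A condition in $\QQ_\zeta$ is a set $p\subseteq\zeta\times\lambda$ of size less than $\kappa$ such that, for every $\eta<\zeta$, the set $p\hook\eta$ is in $\QQ_\eta$ and forces that $p(\eta)$ is directed under $\dot\leq_\eta$. The empty set counts as directed. The order is reverse inclusion, and $\QQ=\QQ_\mu$. Induction on the coordinates gives:
\begin{enumerate}
\item[(i)] If $p\in\QQ_\zeta$, $\eta\leq\zeta$ and $p\hook\eta\subseteq r\in\QQ_\eta$, then $r\cup p\in\QQ_\zeta$. So $\QQ_\eta$ is a complete suborder of $\QQ_\zeta$.
\item[(ii)] The union of a directed set of fewer than $\kappa$ conditions is a condition.
\end{enumerate}
Since $\dot\leq_\eta$ is forced to be $\kappa$-directed closed, (i) also gives:
\begin{enumerate}
\item[(iii)] If $p\in\QQ_\zeta$, $\eta<\zeta$ and $\dot D$ is a $\QQ_\eta$-name for a $\dot\leq_\eta$-dense set, then there are $q\supseteq p$ and $s\in q(\eta)$ such that $q\hook\eta$ forces that $s\in\dot D$ and that $s$ is below every member of $p(\eta)$.
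\end{enumerate}

\smallskip\noindent\emph{The chain condition.} Let $\dot c_\eta$ name a map from $\lambda$ to $\kappa$ whose fibers are pairwise compatible under $\dot\leq_\eta$. Given $p$, use (ii) and (iii) to build $p=p_0\subseteq p_1\subseteq\cdots$ with the following property. For each $\eta\in\dom(p_n)$ there are $s^p_{n,\eta}\in p_{n+1}(\eta)$ and $\gamma^p_{n,\eta}<\kappa$ such that $p_{n+1}\hook\eta$ forces that $s^p_{n,\eta}$ is below $p_n(\eta)$ and that $\dot c_\eta(s^p_{n,\eta})=\gamma^p_{n,\eta}$. Let $p^*=\bigcup_np_n$.

Since $\kappa^{<\kappa}=\kappa$, the $\Delta$-system lemma shows that among any $\kappa^+$ conditions there are two, $p$ and $q$, such that the partial functions $\gamma^p$ and $\gamma^q$ have the same restriction to $\omega\times R$, where $R=\dom(p^*)\cap\dom(q^*)$. By recursion on $\eta\in R$ we build increasing conditions $r_\eta\in\QQ_{\eta+1}$ containing $(p^*\cup q^*)\hook(\eta+1)$. At step $\eta$ put
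$$r=\bigcup_{\eta'\in R\cap\eta}r_{\eta'}\ \cup\ (p^*\cup q^*)\hook\eta.$$
This is in $\QQ_\eta$, by (ii) and because $p^*$ and $q^*$ share none of the remaining coordinates below $\eta$. The terms $s^p_{n,\eta}$ and $s^q_{n,\eta}$ are defined for all large $n$, and $r$ forces that they form decreasing, termwise compatible sequences. So some $r'\supseteq r$ in $\QQ_\eta$ forces a particular $s$ to be a common lower bound. Let
$$r_\eta=r'\cup\bigl(\{\eta\}\times(p^*(\eta)\cup q^*(\eta)\cup\{s\})\bigr).$$
At the end, the formula for $r$ with $\eta=\mu$ gives a common extension of $p$ and $q$. The same argument applies to each $\QQ_\zeta$.

\smallskip\noindent\emph{The axiom.} There are $\mu$ nice names for relations on $\lambda$, and each is a $\QQ_\eta$-name for some $\eta<\mu$. By the usual bookkeeping we list each of them at cofinally many stages. Let $\dot\leq_\eta$ name the relation listed at $\eta$ if it is a $\kappa$-good preorder, and the trivial preorder otherwise.

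Let $G$ be generic, and consider a $\kappa$-good poset and $\lambda$ dense sets in $V[G]$. Pass to an elementary substructure of size $\lambda$ that is closed under ${<}\kappa$-sequences. In this way we may assume that the poset is a preorder on $\lambda$. For all large $\eta$, the model $V[G\cap\QQ_\eta]$ contains the preorder, the dense sets and a witness to $\kappa$-linkedness, and the preorder is $\kappa$-good there. It is listed at some such $\eta$. Then $\bigcup_{p\in G}p(\eta)$ is directed, and by (iii) it meets all the dense sets.

\smallskip\noindent\emph{Small suborders.} Call $u\subseteq\mu$ \emph{closed} if, for each $\eta\in u$, the domains of all conditions occurring in $\dot\leq_\eta$ are contained in $u$. Each of these names involves at most $\lambda$ conditions. So every subset of $\mu$ of size at most $\lambda$ lies in a closed set of size at most $\lambda$. For such a closed $u$, let $\RR_u=\{p\in\QQ\mid\dom(p)\subseteq u\}$. This poset has size at most $\lambda$, and it is $\kappa$-directed closed by (ii).

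If $p\in\QQ$ and $p\hook u\subseteq r\in\RR_u$, then $r\cup p\in\QQ$ by induction on the coordinates, since $(r\cup p)(\eta)$ is always $r(\eta)$ or $p(\eta)$. We show by induction on $\zeta$ that $p\hook u$ is a condition for every $p\in\QQ_\zeta$. Let $\eta\in u\cap\zeta$. By the induction hypothesis and the previous remark, $\RR_{u\cap\eta}$ is a complete suborder of $\QQ_\eta$, and every extension of $p\hook(u\cap\eta)$ in this suborder is compatible with $p\hook\eta$. As $\dot\leq_\eta$ is an $\RR_{u\cap\eta}$-name, $p\hook(u\cap\eta)$ already forces that $p(\eta)$ is directed. This completes the induction.

Thus $\RR_u$ is a complete suborder of $\QQ$. Every nice name for a subset of $\lambda$ is an $\RR_u$-name for some such $u$.
\end{proof}

\subsection{The equiconsistency}
We use a version of Hamkins' lottery preparation \cite{Hamkins00}. Suppose $\kappa$ is Mahlo. Let $\PP$ be the Easton support iteration of length $\kappa$ that is trivial except at Mahlo cardinals $\alpha$. At such a stage it generically selects, and then forces with, an $\alpha$-directed closed preorder on an ordinal below the next inaccessible cardinal.

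By standard arguments, $\PP\subseteq V_\kappa$ is $\kappa$-c.c.\ and preserves the inaccessibility of $\kappa$. The part of $\PP$ after a Mahlo stage $\alpha$ is forced to be closed under sequences of length less than the next Mahlo cardinal.

Schanker \cite{Sch13} proved an indestructibility theorem for near $\lambda$-supercompactness under the assumption $\lambda^{<\lambda}=\lambda$. We cannot assume this, since $\MA_\lambda(\kappa)$ implies $2^\kappa>\lambda$. But we only need to preserve $\WM_\lambda$, and for that no generics have to be constructed.

\begin{theorem}\label{thm:MAupper}
Suppose $\lambda^{<\kappa}=\lambda$, no cardinal in $(\kappa,\lambda]$ is weakly inaccessible, and $\kappa$ is nearly $\lambda$-supercompact. Then $\MA_\lambda(\kappa)$ and $\mfs_\kappa>\lambda$ hold in a forcing extension that preserves the inaccessibility of $\kappa$, the equation $\lambda^{<\kappa}=\lambda$, and all cofinalities $\geq\kappa$.
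\end{theorem}

\begin{proof}
The cardinal $\kappa$ is weakly compact, hence Mahlo. Let $H\subseteq\PP$ be generic. In $V[H]$ take $\QQ$ from Lemma~\ref{lem:iteration} with $\mu=(2^\lambda)^+$, and let $G\subseteq\QQ$ be generic. Only $\mfs_\kappa>\lambda$ needs proof.

Let $\vec X=\langle X_\xi\mid\xi<\lambda\rangle\in V[H][G]$ be a sequence of subsets of $\kappa$. By the lemma, $\vec X\in V[H][g]$, where $g\in V[H][G]$ is generic over $V[H]$ for a $\kappa$-directed closed preorder $\RR\in V[H]$ on $\lambda$. In $V$, choose $E\subseteq\lambda$ coding $V_\kappa$, names for $\RR$ and $\vec X$, and maps witnessing the cardinality and the cofinality of each ordinal $\leq\lambda$. Let $i:N\to N'$ be as in Definition~\ref{def:near} for $E$.

Since $i''\lambda\in N'$, both $i\hook\lambda$ and $E=\{\xi<\lambda\mid i(\xi)\in i(E)\}$ are in $N'$. Consequently $\RR\in N'[H]$, and $N'$ has no inaccessible cardinal in $(\kappa,\lambda]$. The first $\kappa$ stages of $i(\PP)$ form $\PP$, and stage $\kappa$ may select $\RR$. The rest of the iteration is then a poset $\TT$ in which, according to $N'[H][g]$, every decreasing sequence of length at most $\lambda$ has a lower bound.

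Let $K\subseteq\TT$ be generic over $V[H][g]$, and lift $i$ to $i:N[H]\to N'[H][g][K]$. The set $i''g$ belongs to the target model. It is a directed subset of $i(\RR)$ of size at most $\lambda<i(\kappa)$ there, so it has a lower bound. Force a generic $g^*\subseteq i(\RR)$ containing this bound, and lift again to
$$i:N[H][g]\to N'[H][g][K][g^*].$$
The set $I=\{\xi<\lambda\mid\kappa\in i(X_\xi)\}$ can be computed in the target model from $i(\vec X)$ and $i\hook\lambda$. Neither $K$ nor $g^*$ adds a subset of $\lambda$ to $N'[H][g]$. Therefore $I\in N'[H][g]\subseteq V[H][g]$.

Let $Y_\xi=X_\xi$ if $\xi\in I$, and $Y_\xi=\kappa\setminus X_\xi$ otherwise. Suppose $z\in[\lambda]^{<\kappa}$ is in $V[H][G]$. Both $z$ and $z\cap I$ lie in $V[H]$, by the closure of $\QQ$. They lie in $N[H]$, because $\PP$ is $\kappa$-c.c.\ and $N$ is closed under ${<}\kappa$-sequences. So $Y=\bigcap_{\xi\in z}Y_\xi$ is in $N[H][g]$, and
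$$\kappa\in\bigcap_{\xi\in z}i(Y_\xi)=i(Y).$$
It follows that $Y$ is unbounded in $\kappa$. Hence the sets $Y_\xi$ have the SIP in $V[H][G]$. Since $\mfp_\kappa>\lambda$ there, they have a pseudo-intersection, and no $X_\xi$ splits it.
\end{proof}

Under $\MA_\lambda(\kappa)$ the statements $\WM_\lambda$ and $\mfs_\kappa>\lambda$ are equivalent, by Fact~\ref{fact:WM} and Proposition~\ref{prop:MA}. Thus Theorems~\ref{thm:MAlower} and~\ref{thm:MAupper} together prove the third theorem of the introduction. For $\lambda=\kappa^{+n}$ their assumptions on $\lambda$ hold automatically, and we obtain:

\begin{corollary}
For each $1\leq n<\omega$, the existence of a nearly $\kappa^{+n}$-supercompact cardinal $\kappa$ is equiconsistent with the existence of an inaccessible $\kappa$ satisfying $\MA_{\kappa^{+n}}(\kappa)$ and $\mfs_\kappa>\kappa^{+n}$. For $n=1$, both are equiconsistent with $\MA_{\kappa^+}(\kappa)$ at a weakly measurable $\kappa$.
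\end{corollary}

Weak compactness cannot replace weak measurability here. By \cite{HJ}, a strongly unfoldable cardinal can be made indestructible under ${<}\kappa$-closed, $\kappa^+$-preserving forcing, and in particular under $\QQ$. Such cardinals are compatible with $V=L$.

\begin{question}
Does Theorem~\ref{thm:MAlower} remain true when there are weakly inaccessible cardinals in $(\kappa,\lambda]$?
\end{question}

\subsection{Preserving measurability}
It remains to give the converses to the results of \S\ref{sec:ZFC}. The local one uses Magidor's technique of increasing master conditions \cite{Magidor}.

\begin{proposition}\label{prop:meas}
Assume $\GCH$. Suppose $\lambda>\kappa$ is regular, no cardinal in $(\kappa,\lambda]$ is inaccessible, and $\kappa$ is $\lambda$-supercompact. Then in a forcing extension preserving cofinalities $\geq\kappa$, the cardinal $\kappa$ is measurable and $\MA_\lambda(\kappa)$ holds.
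\end{proposition}

\begin{proof}
Let $j:V\to M$ be the ultrapower by a normal fine measure on $P_\kappa\lambda$, let $\mu=\lambda^+$, and let $H\subseteq\PP$ be generic. Construct the poset $\QQ$ of Lemma~\ref{lem:iteration} inside $M[H]$. This model is $\lambda$-closed in $V[H]$, so $\QQ$ is $\kappa^+$-c.c.\ and satisfies (i) and (ii) in $V[H]$ as well. Let $G\subseteq\QQ$ be generic over $V[H]$. Then $M[H][G]$ is $\lambda$-closed in $V[H][G]$. Since $\MA_\lambda(\kappa)$ reduces to preorders on $\lambda$, it holds in $V[H][G]$.

Let stage $\kappa$ of $j(\PP)$ select a copy of $\QQ$. The remaining iteration has lower bounds for decreasing sequences of length at most $\lambda$, and it has at most $|j(\kappa^+)|=\mu$ dense subsets in $M[H][G]$. So in $V[H][G]$ we can build a generic $K$ for it and lift $j$ to $j:V[H]\to M^*=M[H][G][K]$. The model $M^*$ is again $\lambda$-closed.

For $\zeta<\mu$ we have $|\QQ_\zeta|\leq\lambda$. Hence, by (ii),
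$$m_\zeta=\bigcup j''(G\cap\QQ_\zeta)\in j(\QQ_\zeta).$$
Note that $m_\zeta\hook j(\eta)=m_\eta$ for $\eta<\zeta$. List the nice names for subsets of $\kappa$ as $\langle\dot X_\zeta\mid\zeta<\mu\rangle$, so that $\dot X_\zeta$ is a $\QQ_\zeta$-name. We choose $\subseteq$-increasing conditions $q_\zeta\in j(\QQ_\zeta)$ such that $q_\zeta\supseteq m_\zeta$ and $q_\zeta$ decides whether $\kappa\in j(\dot X_\zeta)$. This is possible because, at step $\zeta$, the sets $q_\eta\cup m_\zeta$ for $\eta<\zeta$ are conditions by (i), and their union is a condition by (ii).

The filter generated by the $q_\zeta$ includes $j''G$, and any $\kappa$ of its members have a lower bound in it. Therefore
$$\{\dot X^G\mid q_\zeta\Vdash\kappa\in j(\dot X)\text{ for some }\zeta<\mu\}$$
is a well-defined nonprincipal $\kappa$-complete ultrafilter on $\kappa$ in $V[H][G]$.
\end{proof}

\begin{corollary}\label{cor:window}
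The consistency of each of the following implies the consistency of the next.
\begin{enumerate}
\item $\GCH$ holds and some $\kappa$ is $\kappa^+$-supercompact.
\item Some measurable $\kappa$ satisfies $\mfp_\kappa>\kappa^+$ and $\mfb_{\id^+}(\in^*)>\kappa^+$.
\item Some measurable $\kappa$ is nearly $\kappa^+$-supercompact.
\end{enumerate}
\end{corollary}

\begin{proof}
Use Propositions~\ref{prop:meas} and~\ref{prop:MA} for the first step, and Theorem~\ref{thm:measurable} for the second.
\end{proof}

\begin{theorem}
A cardinal $\kappa$ is supercompact if and only if for every ordinal $\lambda$ there is a forcing with a closure point below $\kappa$ after which $\kappa$ is measurable and $\mfp_\kappa,\mfb_{2^\id}(\in^*)>\lambda$.
\end{theorem}

\begin{proof}
If such forcings exist, then $\kappa$ is $\theta$-supercompact for every $\theta\geq\kappa$, by Theorem~\ref{thm:ground}.

Conversely, let $\kappa$ be supercompact. Add a Cohen real, and then use a countably closed Laver preparation \cite{Laver} to make the supercompactness of $\kappa$ indestructible under $\kappa$-directed closed forcing. Increase $\lambda$ so that $\kappa\leq\lambda=\lambda^{<\kappa}$, and force with the poset of Lemma~\ref{lem:iteration}. The whole forcing has a closure point at $\omega$. In the extension $\kappa$ is supercompact, and both invariants exceed $\lambda$ by Proposition~\ref{prop:MA}.
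\end{proof}

\begin{question}
Is statement (2) of Corollary~\ref{cor:window} equiconsistent with (1) or with (3)?
\end{question}

\end{document}
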